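\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cang}{\tilde{\angle}}

\begin{document}

\title[Structure of Busemann spaces with non-negative curvature]
{A Short Proof of the Structure Theorem for Busemann Spaces with Non-Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Yin proved a structure theorem of Burago--Gromov--Perelman type for Busemann concave
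spaces that are $S$-concave and locally semi-convex. It covers dimension, the measure contraction
property, rectifiability, tangent cones and singular strata. We give a short, self-contained proof
of the whole theorem. The proof rests on two elementary facts: distance functions are affine along
geodesics up to a quadratic error, and a single limiting criterion produces every strainer that is
needed. It also shows that the singular strata are rectifiable, and that the tangent cone is a
normed space at every point of the top stratum.

\medskip
\noindent\textbf{Keywords:} Busemann concave spaces, strainers, rectifiability, singular sets,
Banach tangent cones
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and object}
A lower curvature bound forces a metric space to be regular outside a small set. The model result
is due to Burago, Gromov and Perelman \cite{BGP}: a finite-dimensional Alexandrov space has integer
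dimension, carries distance charts on an open dense set, and has singular strata of controlled
dimension. Lytchak and Nagano \cite{LN} built a parallel theory for geodesically complete spaces
with an upper curvature bound.

Alexandrov's comparison conditions exclude all non-Euclidean normed spaces. Busemann's weaker
conditions admit the strictly convex ones. Busemann spaces of non-positive curvature were studied
by Fujioka and Gu \cite{FG1,FG3}. Those of non-negative curvature, called Busemann concave, were
studied by Kell \cite{Kell}, who derived the measure contraction property from the existence of a
non-trivial Hausdorff measure.

Han and Yin \cite{HY1} obtained a full structure theorem for Busemann concave spaces under two
further hypotheses on squared distance functions, Ohta's $S$-concavity \cite{Oh09} and local
semi-convexity. Their proof uses two notions of angle, a quasi-metric space of directions, a
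self-improvement procedure for strainers, the negligibility of cut loci, a packing argument in
cylindrical regions, and Kirchheim's theorem on rectifiable metric spaces. In the sequel
\cite{HY2} they remove the semi-convexity hypothesis by adding a weak quadruple comparison to this
framework. The object of this paper is to prove the theorem of \cite{HY1} without any of these tools.

\subsection{Main results}
Let $X$ be a complete separable geodesic space with more than one point, and assume that it is
$S$-concave, locally semi-convex and Busemann concave (Definition \ref{def:curv}). For
$0<\delta<1/2$, let $\A(k,\delta)$ be its set of $(k,\delta)$-strained points
(Definition \ref{def:strainer}). The three theorems below contain the four main theorems of
\cite[Section 1.2]{HY1}.

\begin{theorem}[Propositions \ref{prop:dim} and \ref{prop:mcp}]\label{thm:A}
The strainer number of $X$ at every point equals $\dim_H X$. Suppose that this number $n$ is finite.
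Then $X$ has topological dimension $n$, and is proper, doubling and $n$-rectifiable. The measure
$\Hn$ is positive and finite on balls, and $(X,d,\Hn)$ satisfies $\mathrm{MCP}(0,n)$.
\end{theorem}

\begin{theorem}[Proposition \ref{prop:strata} and Corollary \ref{cor:strata}]\label{thm:B}
Let $n=\dim_H X<\infty$. For every $\delta$ and $1\le k\le n$, the set $X\setminus\A(k,\delta)$ is
a countable union of sets that embed bi-Lipschitzly in $\R^{k-1}$. In particular,
\[
\dim_H\big(X\setminus\A(k,\delta)\big)\le k-1,\qquad \Hn\big(X\setminus\A(n,\delta)\big)=0 .
\]
Moreover, $X$ is a disjoint union of sets $X_0,\dots,X_n$ with $\dim_H X_k\le k$, where $X_n$ is an
open dense topological $n$-manifold of full $\Hn$-measure.
\end{theorem}

\begin{theorem}[Propositions \ref{prop:cone} and \ref{prop:convex}]\label{thm:C}
Let $n=\dim_H X<\infty$. At every $x\in X_n$, and hence almost everywhere, the tangent cone $T_xX$
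is isometric to an $n$-dimensional normed space and is the pointed Gromov--Hausdorff limit of
$(X,d/r,x)$ as $r\to0$. If $X$ is locally $p$-uniformly convex, then every Banach tangent cone of
$X$ is strictly convex, $2$-uniformly smooth and $p$-uniformly convex.
\end{theorem}

\begin{remark}
Two conclusions go beyond \cite{HY1}: the rectifiability of the singular sets, and the description
of the tangent cone at \emph{every} point of $X_n$. On the other hand, we do use semi-convexity, so
we do not reprove the more general theorem of \cite{HY2}. Nor do we recover the explicit packing
bounds that occur as intermediate steps in \cite{HY1}.
\end{remark}

\subsection{Main ideas and tools}
We work with difference quotients of distance functions. The two bounds on squared distances say
that a map $F=(d_{p_1},\dots,d_{p_k})$ is affine along geodesics up to a quadratic error
(Corollary \ref{cor:affine}).

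The central step is Lemma \ref{lem:extend}: if a strainer map $F$ is almost constant on a small,
almost straight triple of points, then the strainer extends at the middle point, with the same
$\delta$. We apply this twice. First we take the triple on one geodesic. This shows that a strainer
map which cannot be extended is bi-Lipschitz. Then we take the triple to consist of a point $x$ and
two terms of a sequence converging to $x$, found by the pigeonhole principle. This shows that $F$ is
bi-Lipschitz on countably many pieces covering the singular set. The second application replaces
both the cut locus argument and the packing argument of \cite{HY1}, and it requires no extension of
geodesics.

The remaining assertions are read off from the charts. Every ball can be contracted into a single
chart, which gives the dimension, properness and rectifiability at once. In a chart, geodesics are
almost straight segments, and a direct computation produces the tangent norm.

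Several ingredients come from earlier work. Strainers, the strainer number, and the creation of a
new strainer from a failure of injectivity go back to \cite{BGP}. The ordered strainers used here,
and the weighted $\ell_1$-norm in the proof of openness, are from \cite{FG1,HY1}. Deducing openness
from Ekeland's principle is standard \cite{Ioffe}; compare \cite{Ly}. The use of the contraction map
for dimension and volume comparison is Kell's \cite{Kell}. The decomposition into bi-Lipschitz
pieces is the device of \cite[Lemma 3.1]{Ly}. It was applied to singular strata in \cite{LN,FG3},
where geodesics are extendable, and to the almost everywhere statement in \cite{HY1}. Our pigeonhole
step is a qualitative form of arguments in \cite[Section 10]{BGP}, \cite{LOZ} and
\cite[Section 7.3]{HY1}. Finally, norms were constructed from distance charts on G-spaces by
Pogorelov and by Fujioka and Gu (see \cite{FG2} and the references there), and from exactly affine
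functions in \cite{HL}. Section \ref{sec:cones} is in the same spirit.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the general results that we quote.
Section \ref{sec:curv} draws the basic estimates from the curvature conditions, and
Section \ref{sec:strainers} treats strainer maps. Theorem \ref{thm:A} is proved in
Section \ref{sec:dim}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:sing}.

\section{Preliminaries and notations}\label{sec:prelim}
\noindent
We write $|xy|=d(x,y)$ and $d_p=d(p,\cdot)$, and $B(x,r)$ is the open ball. Geodesics are
minimizing and have constant speed. For $p\ne x\ne y$, the comparison angle $\cang pxy\in[0,\pi]$ is
defined by
\[
|py|^2=|px|^2+|xy|^2-2|px||xy|\cos\cang pxy .
\]
The Euclidean norm of $v\in\R^k$ is $|v|$, and $\R^0$ is a point. We regard the Hausdorff measure
$\Hn$ as an outer measure; an $L$-Lipschitz map increases it by a factor of at most $L^n$. A space
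is \emph{$n$-rectifiable} if countably many Lipschitz images of measurable subsets of $\R^n$ cover
it up to an $\Hn$-null set.

Put $e_t(\gamma)=\gamma(t)$. Following \cite{Oh07}, $(X,d,\mu)$ satisfies $\mathrm{MCP}(0,n)$ if,
for every $x\in X$ and every Borel set $A$ with $0<\mu(A)<\infty$, there is a Borel probability
measure $\Pi$ on the geodesics $[0,1]\to X$ starting at $x$ such that
\[
(e_1)_\#\Pi=\mu(A)^{-1}\mu|_A,\qquad t^n\mu(A)\,(e_t)_\#\Pi\le\mu\quad(0<t\le1).
\]

Apart from the Arzel\`a--Ascoli theorem and basic properties of dimension, we quote only the
following three results.
\begin{enumerate}
\item \emph{Ekeland's principle} \cite{Ek}. Let $X$ be complete, $\varphi:X\to[0,\infty)$
continuous, $c>0$ and $x\in X$. Then there is $y\in X$ such that $c|xy|\le\varphi(x)$ and
$\varphi(z)\ge\varphi(y)-c|yz|$ for all $z\in X$.
\item \emph{Szpilrajn's inequality} \cite[Theorem 8.14]{He}. The topological dimension of a
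separable metric space is at most its Hausdorff dimension.
\item \emph{Measurable selection} \cite{KRN}. Let $G(y)$, $y\in X$, be non-empty closed subsets of
a Polish space. If $\{y:G(y)\cap O\neq\emptyset\}$ is Borel for every open set $O$, then there is a
Borel map $y\mapsto\gamma_y\in G(y)$.
\end{enumerate}

\section{Curvature conditions and slopes}\label{sec:curv}

\begin{definition}\label{def:curv}
Let $S\ge1$, $C\ge0$ and $D>0$. For a point $p$ and a geodesic $\gamma:[0,1]\to X$ from $x$ to $y$,
put
\[
\Delta(t):=|p\gamma(t)|^2-(1-t)|px|^2-t|py|^2 .
\]
\begin{enumerate}
\item $X$ is \emph{$S$-concave} if always $\Delta(t)\ge-St(1-t)|xy|^2$.
\item $X$ is \emph{locally semi-convex}, with constants $C,D$, if $\Delta(t)\le Ct(1-t)|xy|^2$
whenever $\gamma$ lies in $B(p,D)$.
\item $X$ is \emph{Busemann concave} if $|\gamma(t)\eta(t)|/t$ is non-increasing on $(0,1]$ for all
geodesics $\gamma,\eta:[0,1]\to X$ with $\gamma(0)=\eta(0)$.
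\end{enumerate}
\end{definition}

From now on $X$ is as in Section 1.2, and $S,C,D$ are fixed. For $x\ne y$, define the \emph{slope}
\[
\sigma_p(x,y):=\frac{|py|-|px|}{|xy|}\in[-1,1].
\]

\begin{lemma}\label{lem:slope}
Let $p\neq x\ne y$ and $\lambda:=|xy|/|px|$. Then
\begin{equation}\label{eq:cos}
0\le\sigma_p(x,y)+\cos\cang pxy\le\lambda/2 .
\end{equation}
If $z\ne x$ lies on a geodesic from $x$ to $y$, then
\begin{equation}\label{eq:slope}
-S\lambda\le\sigma_p(x,z)-\sigma_p(x,y)\le(S+C)\lambda ,
\end{equation}
where for the upper bound we assume $|px|+|xy|<D$.
\end{lemma}

\begin{proof}
By the law of cosines, the middle term of \eqref{eq:cos} equals $\lambda(1-\sigma_p(x,y)^2)/2$.

For \eqref{eq:slope}, we may assume $z=\gamma(t)$ with $0<t<1$. Put $h=|pz|$ and
$a=(1-t)|px|+t|py|$. Then
\[
h^2-a^2=\Delta(t)+t(1-t)(|py|-|px|)^2
\]
lies between $-St(1-t)|xy|^2$ and $(C+1)t(1-t)|xy|^2$. It remains to note that
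$h+a\ge(1-t)|px|$ and that the middle term of \eqref{eq:slope} equals $(h-a)/(t|xy|)$.
\end{proof}

Multiplying \eqref{eq:slope} by $|xz|$ gives the following.

\begin{corollary}\label{cor:affine}
Let $F=(d_{p_1},\dots,d_{p_k})$, and let $0<|p_ix_0|<D$ for all $i$. Then there is a constant $K$
such that every geodesic $\gamma:[0,1]\to X$ with endpoints $x,y$ close enough to $x_0$ satisfies
\begin{equation}\label{eq:affine}
\big|F(\gamma(t))-(1-t)F(x)-tF(y)\big|\le Kt|xy|^2,\qquad 0\le t\le1 .
\end{equation}
\end{corollary}

\section{Strainers and strainer maps}\label{sec:strainers}

\subsection{Definitions}

\begin{definition}\label{def:strainer}
Let $k\ge0$ and $0<\delta<1/2$. A tuple $(p_1,\dots,p_k)$ in $X\setminus\{x\}$ is a
\emph{$(k,\delta)$-strainer} at $x$ if there are $q_1,\dots,q_k\in X\setminus\{x\}$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $|xp_1|<D/2$;
\item $\cang p_jxq_j>\pi-\delta$ and $S|xq_j|<2(1-\cos\delta)|xp_j|$ for all $j$;
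\item $(S+C)|xp_j|<2(1-\cos\delta)|xp_i|$ for $i<j$;
\item $|\cang p_ixp_j-\pi/2|<\delta$ and $|\cang p_ixq_j-\pi/2|<\delta$ for $i<j$.
\end{enumerate}
Its \emph{strainer map} is $F=(f_1,\dots,f_k):X\to\R^k$, where $f_i=d_{p_i}$. The set of points
admitting a $(k,\delta)$-strainer is $\A(k,\delta)$; thus $\A(0,\delta)=X$. The
\emph{strainer number} at $x$ is the supremum of all $k$ such that $x\in\overline{\A(k,\delta)}$ for
every $\delta$. The strainer number of $X$ is the supremum of these numbers over $x$.
\end{definition}

This is the definition of \cite[Sections 5.1 and 6]{HY1} with the induction written out, except
that (S1) there reads $|xp_1|<D$. We halve $D$ so that geodesics from $x$ to the strainer points
stay where semi-convexity applies. Section \ref{sec:radius} shows that our theorems hold equally for
the original definition.

All the conditions are open in $x$, so the same points $p_j,q_j$ serve on a neighborhood of $x$.
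The sets $\A(k,\delta)$ are therefore open. They increase with $\delta$ and decrease with $k$. Since
$2(1-\cos\delta)\le\delta^2<1/4$, we have
\begin{equation}\label{eq:order}
|xq_j|<|xp_j|/4,\qquad |xp_j|<|xp_i|/4\quad(i<j).
\end{equation}
In particular, Corollary \ref{cor:affine} applies to $F$ near $x$.

\subsection{Openness of strainer maps}
Put $\delta_k:=3^{-k}/4$.

\begin{proposition}\label{prop:open}
If $\delta\le\delta_k$, then the map $F$ of a $(k,\delta)$-strainer at a point is open on a
neighborhood of that point. In particular, $\A(k,\delta_k)\ne\emptyset$ implies $\dim_HX\ge k$.
\end{proposition}

\begin{proof}
Let $U$ be the open set on which the points $p_j,q_j$ satisfy (S1)--(S4).

\textsc{Step 1.} Let $y\in U$, let $w$ be $p_j$ or $q_j$, and let $z\ne y$ lie on a geodesic from
$y$ to $w$. For $i<j$, (S1), (S3) and \eqref{eq:order} give $|p_iy|+|yw|<D$ and
$(S+C)|yw|/|p_iy|\le\delta^2$. So Lemma \ref{lem:slope} and (S4) yield
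\begin{equation}\label{eq:orth}
|\sigma_{p_i}(y,z)|\le\delta+\delta^2/2+\delta^2\le2\delta\qquad(i<j).
\end{equation}
If $w=p_j$, then $\sigma_{p_j}(y,z)=-1$. If $w=q_j$, then (S2) and the lower bounds in
Lemma \ref{lem:slope} give $\sigma_{p_j}(y,z)\ge\cos\delta-\delta^2\ge1-2\delta$.

\textsc{Step 2.} For $v\in\R^k$, define $\varphi:=\sum_{i=1}^k3^{-i}|f_i-v_i|$ on $X$. Suppose that
$y\in U$ and $\varphi(y)>0$, and choose $j$ with $f_j(y)\ne v_j$. Take $w=p_j$ if $f_j(y)>v_j$, and
$w=q_j$ otherwise. Take $z$ as in Step 1 with $|yz|\le|f_j(y)-v_j|$. Every $f_i$ is $1$-Lipschitz,
so
\begin{equation}\label{eq:descent}
\frac{\varphi(z)-\varphi(y)}{|yz|}
\le2\delta\sum_{i<j}3^{-i}-(1-2\delta)3^{-j}+\sum_{i>j}3^{-i}
<\delta-\frac{3^{-j}}2\le-\delta_k .
\end{equation}

\textsc{Step 3.} Let $B(x,r)\subset U$, and let $v$ be so close to $F(x)$ that
$\varphi(x)<\delta_kr$. Ekeland's principle with $c=\delta_k$ gives a point $y\in B(x,r)$ at which
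\eqref{eq:descent} is impossible. Hence $\varphi(y)=0$, that is, $F(y)=v$. Thus $F$ is open on $U$.
The last assertion follows because $F$ is Lipschitz.
\end{proof}

\subsection{Extension of strainers and the bi-Lipschitz property}

\begin{lemma}[Extension]\label{lem:extend}
Let $F$ be the map of a $(k,\delta)$-strainer at $x$, where $k\ge0$. Let $a_m,b_m,z_m\to x$ with
$z_m\notin\{a_m,b_m\}$, and suppose that
\[
\sigma_{a_m}(z_m,b_m)\to1,\quad
\frac{|z_mb_m|}{|z_ma_m|}\to0,\quad
\frac{|F(a_m)-F(z_m)|}{|z_ma_m|}\to0,\quad
\frac{|F(b_m)-F(z_m)|}{|z_mb_m|}\to0 .
\]
Then $z_m\in\A(k+1,\delta)$ for all large $m$.
\end{lemma}

\begin{proof}
Add $p_{k+1}=a_m$ and $q_{k+1}=b_m$ to the strainer. For large $m$ the old conditions hold at $z_m$
by openness. The new conditions on distances hold because $|z_ma_m|\to0$ and
$|z_mb_m|/|z_ma_m|\to0$, while $|z_mp_i|\to|xp_i|>0$ for $i\le k$. By \eqref{eq:cos}, the angle
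$\cang a_mz_mb_m$ tends to $\pi$, and the angles $\cang p_iz_ma_m$ and $\cang p_iz_mb_m$ tend to
$\pi/2$.
\end{proof}

\begin{proposition}\label{prop:chart}
Let $F$ be the map of a $(k,\delta)$-strainer at $x$, where $k\ge0$. If
$x\notin\overline{\A(k+1,\delta)}$, then $F$ is bi-Lipschitz on a neighborhood of $x$.
\end{proposition}

\begin{proof}
Otherwise there are $a_m,b_m\to x$ with $l_m:=|a_mb_m|>0$ and $|F(a_m)-F(b_m)|=o(l_m)$. For
$m\geq2$, let $z_m$ be the point at distance $l_m/m$ from $b_m$ on a geodesic from $b_m$ to $a_m$.
Then $\sigma_{a_m}(z_m,b_m)=1$, and \eqref{eq:affine} gives
\[
|F(z_m)-F(b_m)|\le\frac{|F(a_m)-F(b_m)|+Kl_m^2}{m}=o(|z_mb_m|).
\]
Consequently $|F(a_m)-F(z_m)|=o(l_m)=o(|z_ma_m|)$. By Lemma \ref{lem:extend},
$z_m\in\A(k+1,\delta)$ for large $m$. This is a contradiction, since $z_m\to x$.
\end{proof}

\subsection{The radius in the definition}\label{sec:radius}
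Let $\hat\A(k,\delta)\supset\A(k,\delta)$ be the set obtained with $D$ in place of $D/2$ in (S1).
Upper bounds for the complement of $\A(k,\delta)$ pass to the complement of $\hat\A(k,\delta)$. So to
obtain our theorems for the original definition, we only need the two definitions to give the same
strainer numbers. This follows from the next lemma, which is not used elsewhere.

\begin{lemma}
If $k\ge1$ and $\delta\le\delta_k$, then $\hat\A(k,\delta)\subset\overline{\A(k,\delta)}$.
\end{lemma}

\begin{proof}
Let $(p_1,\dots,p_k)$ be a strainer at $x$ in the wider sense. By \eqref{eq:order},
$(p_2,\dots,p_k)$ is a $(k-1,\delta)$-strainer at $x$ in our sense. In the proof of
Proposition \ref{prop:open}, the only estimate that may now fail is the upper bound for
$\sigma_{p_1}(y,z)$ in \eqref{eq:orth}. Replace $|f_1-v_1|$ in $\varphi$ by $\max\{v_1-f_1,0\}$, and
in Step 2 choose $j$ so that the $j$-th summand is positive. Then \eqref{eq:descent} holds without
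that upper bound.

Taking $v=F(x)+(s,0,\dots,0)$ with $s>0$ small, Step 3 gives points $y$ arbitrarily close to $x$
with $f_1(y)>f_1(x)$ and $f_i(y)=f_i(x)$ for $i\ge2$. Thus $(f_2,\dots,f_k)$ is not injective on any
neighborhood of $x$. By Proposition \ref{prop:chart}, $x\in\overline{\A(k,\delta)}$.
\end{proof}

\section{Dimension}\label{sec:dim}
\noindent
Fix $x\in X$, and choose for each $y$ a geodesic $\gamma_y:[0,1]\to X$ from $x$ to $y$. For
$0<t\le1$, the \emph{contraction} $\Phi_{x,t}(y):=\gamma_y(t)$ maps $B(x,r)$ into $B(x,tr)$. Busemann
concavity gives $|\Phi_{x,t}(y)\Phi_{x,t}(z)|\ge t|yz|$, so $\Phi_{x,t}$ has a $t^{-1}$-Lipschitz
inverse on its image. In particular,
\begin{equation}\label{eq:contract}
\Hn(\Phi_{x,t}(E))\ge t^n\Hn(E)\qquad\text{for all }E\subset X\text{ and all }n .
\end{equation}

\begin{proposition}\label{prop:dim}
The strainer number $n$ at any point $x$ equals $\dim_HX$. If $n<\infty$, then $X$ is proper and
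$n$-rectifiable, has topological dimension $n$, and $0<\Hn(B)<\infty$ for all large balls $B$ about
some point.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:open}, $\dim_HX\ge k$ for every integer $k\le n$. So we may assume that
$n<\infty$. Choose $\delta\le\delta_n$ with $x\notin\overline{\A(n+1,\delta)}$. Since
$x\in\overline{\A(n,\delta)}$, there is a point $o\in\A(n,\delta)\setminus\overline{\A(n+1,\delta)}$.
By Propositions \ref{prop:open} and \ref{prop:chart}, some ball $B(o,\rho)$ is bi-Lipschitz
homeomorphic to an open subset of $\R^n$. Here $n\ge1$, as $X$ has no isolated points.

For $R\ge\rho$, the contraction $\Phi_{o,\rho/R}$ maps $B(o,R)$ into $B(o,\rho)$. Hence $B(o,R)$ is a
Lipschitz image of a bounded subset of $\R^n$. Since $X$ is complete, the Lipschitz map extends to
the compact closure of this subset. It follows that $X$ is proper and $n$-rectifiable, that
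$0<\Hn(B(o,R))<\infty$, and that $\dim_HX=n$. The topological dimension is at least $n$ because of
the ball $B(o,\rho)$, and at most $n$ by Szpilrajn's inequality.
\end{proof}

In the rest of the paper, $n=\dim_HX$ is finite.

\begin{proposition}\label{prop:mcp}
The measure $\Hn$ is positive and finite on all balls, and $(X,d,\Hn)$ satisfies
$\mathrm{MCP}(0,n)$. For $0<\varepsilon\le1$, a subset of a closed ball of radius $r$ whose points
are pairwise at least $\varepsilon r$ apart has at most $(6/\varepsilon)^n$ elements. In particular,
$X$ is doubling.
\end{proposition}

\begin{proof}
By \eqref{eq:contract}, $\Hn(B(x,tr))\ge t^n\Hn(B(x,r))$ for all $x$, $r$ and $0<t\le1$. With
Proposition \ref{prop:dim}, this shows that every ball has positive finite measure. Suppose that
$|xy_i|\le r$ and that the $y_i$ are pairwise at least $\varepsilon r$ apart. The balls
$B(y_i,\varepsilon r/2)$ are disjoint and lie in $B(x,2r)$. Each has measure at least
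\[
(\varepsilon/6)^n\Hn(B(y_i,3r))\ge(\varepsilon/6)^n\Hn(B(x,2r)),
\]
which gives the bound on their number.

Now fix $x$, and let $G(y)\subset C([0,1],X)$ be the closed set of geodesics from $x$ to $y$. As $X$
is proper, the Arzel\`a--Ascoli theorem shows that $\{y:G(y)\cap Q\ne\emptyset\}$ is closed whenever
$Q$ is closed. Every open set is a countable union of closed sets, so we may choose
$y\mapsto\gamma_y$ to be Borel. Given $A$, let $\Pi$ be the image of $\Hn(A)^{-1}\Hn|_A$ under this
map. For every Borel set $B$, \eqref{eq:contract} gives
\[
t^n\Hn(A)\,(e_t)_\#\Pi(B)=t^n\Hn\big(A\cap\Phi_{x,t}^{-1}(B)\big)\le\Hn(B).\qedhere
\]
\end{proof}

\section{Singular sets and tangent cones}\label{sec:sing}

\subsection{Rectifiability of singular strata}

\begin{lemma}\label{lem:pointwise}
Let $F$ be the map of a $(k,\delta)$-strainer at $x$, where $k\ge0$. Then there is $N\in\mathbb N$
such that
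\begin{equation}\label{eq:pointwise}
|F(y)-F(x)|\ge|xy|/N\qquad\text{for all }y\in B(x,1/N)\setminus\A(k+1,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are points $y_i\notin\A(k+1,\delta)$ with $0<r_i:=|xy_i|\to0$ and
$|F(y_i)-F(x)|=o(r_i)$. Passing to a subsequence, we may assume that $r_{i+1}\le r_i/(2i)$. Let
$\gamma_i$ be a unit-speed geodesic from $x$ to $y_i$.

Fix $m\ge1$, and put $m'=m+(6m)^n$ and $r=r_{m'}$. Apply Proposition \ref{prop:mcp} to the points
$\gamma_i(r)$, $m\le i\le m'$. It gives indices $m\le i<j\le m'$ with
$|\gamma_i(r)\gamma_j(r)|<r/m$. Since $r\le r_j\le r_i$, Busemann concavity yields
$|\gamma_i(r_j)y_j|<r_j/m$. Therefore
\[
r_i/2\le r_i-r_j\le|y_iy_j|\le r_i-r_j+r_j/m .
\]
Set $a_m=y_i$, $z_m=y_j$ and $b_m=x$. The inequalities above give
\[
\sigma_{a_m}(z_m,b_m)\ge1-\frac1m,\qquad
\frac{|z_mb_m|}{|z_ma_m|}\le\frac{2r_j}{r_i}\le\frac1m .
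\]
As $m\to\infty$, we also have $|F(b_m)-F(z_m)|=o(r_j)=o(|z_mb_m|)$ and
$|F(a_m)-F(z_m)|=o(r_i)=o(|z_ma_m|)$. By Lemma \ref{lem:extend}, $z_m\in\A(k+1,\delta)$ for large
$m$. This contradicts the choice of the points $y_j$.
\end{proof}

\begin{proposition}\label{prop:strata}
For all $k\ge0$ and all $\delta$, the set $\A(k,\delta)\setminus\A(k+1,\delta)$ is a countable union
of sets that embed bi-Lipschitzly in $\R^k$.
\end{proposition}

\begin{proof}
By separability, $\A(k,\delta)$ is a countable union of open sets $U$, on each of which a single
tuple is a $(k,\delta)$-strainer. Fix such a set $U$, with strainer map $F$. Let $Z_N$ be the set of
points $x\in U\setminus\A(k+1,\delta)$ that satisfy \eqref{eq:pointwise}. By
Lemma \ref{lem:pointwise}, the sets $Z_N$ cover $U\setminus\A(k+1,\delta)$. The map $F$ is
bi-Lipschitz on every subset of $Z_N$ of diameter less than $1/N$, and countably many such subsets
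cover $Z_N$.
\end{proof}

Since $X\setminus\A(k,\delta)=\bigcup_{j<k}\big(\A(j,\delta)\setminus\A(j+1,\delta)\big)$, this
proves the assertions of Theorem \ref{thm:B} about $X\setminus\A(k,\delta)$.

\begin{corollary}\label{cor:strata}
Let $\delta=\delta_{n+1}$ and $X_k:=\A(k,\delta)\setminus\A(k+1,\delta)$. Then $X$ is the disjoint
union of $X_0,\dots,X_n$, and $\dim_HX_k\le k$. The set $X_n$ is open, dense and of full
$\Hn$-measure. Each of its points has a neighborhood on which a strainer map is a bi-Lipschitz
homeomorphism onto an open subset of $\R^n$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:open}, $\A(n+1,\delta)$ is empty. So the sets $X_k$ partition $X$, and
$X_n=\A(n,\delta)$ is open. It is dense because the strainer number is $n$ at every point.
Proposition \ref{prop:strata} gives the dimension bounds, and hence full measure.
Propositions \ref{prop:open} and \ref{prop:chart} give the charts.
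\end{proof}

\subsection{Banach tangent cones}\label{sec:cones}
We recall the tangent cone of \cite{Kell,HY1}. Consider pairs $(\gamma,t)$, where $\gamma$ is a
non-trivial unit-speed geodesic from $x$ and $t\ge0$. Put
\[
d_x\big((\gamma,t),(\eta,s)\big):=\lim_{\theta\searrow0}\frac{|\gamma(\theta t)\eta(\theta s)|}{\theta}.
\]
The limit exists by Busemann concavity. Identifying pairs at distance zero and completing gives the
\emph{tangent cone} $T_xX$, whose vertex is the class of $(\gamma,0)$.

\begin{proposition}\label{prop:cone}
For every $x\in X_n$ there is a norm $\|\cdot\|$ on $\R^n$ such that $(\R^n,\|\cdot\|)$ is isometric
to $T_xX$, and $(X,d/r,x)$ converges to $(\R^n,\|\cdot\|,0)$ in the pointed Gromov--Hausdorff sense
as $r\to0$.
\end{proposition}

\begin{proof}
Take a chart $F$ at $x$ from Corollary \ref{cor:strata}, translated so that $F(x)=0$. Let $g$ be its
Lipschitz inverse near $0$, and put $\rho(a,b):=|g(a)g(b)|$. The constants in $O(\cdot)$ below depend
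only on the chart.

\textsc{Step 1.} Let $a,v\in\R^n$ be small, and let $\gamma:[0,1]\to X$ be a geodesic from $g(a)$ to
$g(a+v)$. It stays in the chart, and \eqref{eq:affine} gives $F(\gamma(t))=a+tv+O(t|v|^2)$. So
$\gamma(t)$ is within $O(t|v|^2)$ of $g(a+tv)$, and
\begin{equation}\label{eq:homog}
\rho(a,a+tv)=t\rho(a,a+v)+O(t|v|^2),\qquad0\le t\le1 .
\end{equation}
Taking $a=0$, we see that for each $u\in\R^n$ the quotient $\rho(0,su)/s$ is Cauchy as $s\searrow0$.
Its limit $\|u\|$ is positively homogeneous, and $\rho(0,v)=\|v\|+O(|v|^2)$.

Now let $|a|,|b|\le r$ with $r$ small. Put $t=\sqrt r$ and $v=(b-a)/t$, so that $|v|\le2t$. Since $g$
is Lipschitz, $\rho(a,a+v)=\rho(0,v)+O(r)$. Hence \eqref{eq:homog} gives
\begin{equation}\label{eq:norm}
\rho(a,b)=t\rho(0,v)+O(t^3)=t\|v\|+O(t^3)=\|b-a\|+O(r^{3/2}).
\end{equation}
Thus the metrics $\rho(ra,rb)/r$ converge to $\|b-a\|$, uniformly on bounded sets. The limit is
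symmetric and satisfies the triangle inequality, and it is at least $|b-a|/\sqrt n$ because $F$ is
$\sqrt n$-Lipschitz. So $\|\cdot\|$ is a norm. As $g$ is a bi-Lipschitz parametrization of a
neighborhood of $x$, the same convergence is the asserted Gromov--Hausdorff convergence.

\textsc{Step 2.} Let $\gamma$ be a unit-speed geodesic from $x$. By \eqref{eq:affine}, the quotient
$F(\gamma(s))/s$ is Cauchy as $s\searrow0$. Its limit $\gamma'$ satisfies
$|F(\gamma(s))-s\gamma'|\le Ks^2$ for all $s$ below a bound independent of $\gamma$. By
\eqref{eq:norm},
\[
d_x\big((\gamma,t),(\eta,s)\big)=\|t\gamma'-s\eta'\| ,
\]
so $(\gamma,t)\mapsto t\gamma'$ preserves distances. Its image is dense. Indeed, given $u\ne0$, let
$\gamma$ join $x$ to $g(\theta u)$, and let $l=O(\theta|u|)$ be its length. Then
$|u-(l/\theta)\gamma'|\le Kl^2/\theta\to0$ as $\theta\to0$. The map therefore extends to an isometry
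of $T_xX$ onto $(\R^n,\|\cdot\|)$.
\end{proof}

As in \cite{HY1}, we call $X$ \emph{locally $p$-uniformly convex}, where $p\ge S+1$, if every point
has a neighborhood in which all points $y$ and all geodesics $\xi:[0,1]\to X$ satisfy
\begin{equation}\label{eq:pconvex}
|y\xi(1/2)|^p\le\tfrac12|y\xi(0)|^p+\tfrac12|y\xi(1)|^p-2^{-p}|\xi(0)\xi(1)|^p .
\end{equation}

\begin{proposition}\label{prop:convex}
Let $X$ be locally $p$-uniformly convex, and let $x$ be any point at which $T_xX$ is isometric to a
Banach space $E$. Then for all $u,v\in E$ and $w=(u+v)/2$,
\begin{align*}
\|w\|^p&\le\tfrac12\|u\|^p+\tfrac12\|v\|^p-2^{-p}\|u-v\|^p,\\
\|w\|^2&\ge\tfrac12\|u\|^2+\tfrac12\|v\|^2-\tfrac S4\|u-v\|^2 .
\end{align*}
That is, $E$ is $p$-uniformly convex, hence strictly convex, and $2$-uniformly smooth.
\end{proposition}

\begin{proof}
After a translation, the vertex of $T_xX$ corresponds to $0$. By the definition of $T_xX$, there are
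$\theta_m\to0$ and $u_m,v_m,w_m\in X$ such that the mutual distances of $x,u_m,v_m,w_m$, divided by
$\theta_m$, converge to those of $0,u,v,w$. Let $\xi_m$ be a geodesic from $u_m$ to $v_m$, with
midpoint $c_m$.

Apply \eqref{eq:pconvex} to $\xi_m$ and $y=w_m$, and divide by $\theta_m^p$. The right-hand side
tends to $0$, so $|w_mc_m|=o(\theta_m)$. Hence $|xc_m|/\theta_m\to\|w\|$. Now apply
\eqref{eq:pconvex} and $S$-concavity to $\xi_m$ and the point $x$, rescale by $\theta_m$, and let
$m\to\infty$.
\end{proof}

\end{document}
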